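\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}} \def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\cdisk{\overline{\mathbb{D}}}
\def\al{\alpha} \def\be{\beta} \def\ga{\gamma} \def\si{\sigma}
\def\eps{\varepsilon} \def\ol{\overline} \def\sm{\setminus}
\def\le{\leqslant} \def\ge{\geqslant}
\def\bd{\mathrm{Bd}}

\begin{document}
\title{Immediate renormalization forces a rational cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial with connected Julia set, and let $K^*$ be the
connected filled Julia set of a polynomial-like restriction of $f$ of smaller
degree. We give a short proof that two periodic external rays of $f$ land at
the same point of $K^*$. Thus no immediately renormalizable cubic polynomial
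has empty rational lamination. This strengthens the theorem of Blokh,
Oversteegen and Timorin that such a polynomial must have a recurrent critical
point outside $K^*$.
\end{abstract}

\maketitle

\section{Introduction}

The elements of polynomial dynamics are taken for granted in this section.
The facts needed in the proofs are stated in Section \ref{s:prelim}.

As in \cite{bot21}, all polynomials under consideration have connected Julia
sets. Two distinct external rays with rational arguments and a common landing
point make a \emph{rational cut}. A polynomial with no such pair of rays has
\emph{empty rational lamination}. Blokh, Oversteegen and Timorin conjecture in
\cite{bot21} that every cubic polynomial outside the closure of the principal
hyperbolic domain has a rational cut, as happens in degree two. To approach
this conjecture they study cubic polynomials that have no rational cuts but
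have a quadratic-like restriction.

\begin{dfn}[\cite{dh85}]
Let $U^*$, $V^*$ be open Jordan disks in $\C$ with $\ol{U^*}\subset V^*$. A
proper holomorphic map $f^*:U^*\to V^*$ of degree $k\ge 2$ is called
\emph{polynomial-like}, or \emph{quadratic-like} if $k=2$. Its \emph{filled
Julia set} $K^*$ consists of the points whose entire $f^*$-orbits lie in $U^*$.
\end{dfn}

Their main theorem is the following.

\begin{thm}[\cite{bot21,bot23}]\label{t:recur}
Suppose that a cubic polynomial $f$ has empty rational lamination, and that
some quadratic-like restriction of $f$ has connected filled Julia set $K^*$.
Then the critical point of $f$ lying outside $K^*$ is recurrent.
\end{thm}

The proof in \cite{bot21} uses the dynamics of the components of
$K(f)\sm K^*$, invariant quadratic gaps, Ma\~n\'e's theorem, and results on
hedgehogs. The journal version \cite{bot23} also relies on Ma\~n\'e's theorem,
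and leaves open whether such polynomials exist. We prove directly that they do
not. The argument works in any degree and needs no information on the critical
points outside $K^*$.

\begin{thm}\label{t:main}
Let $f$ be a polynomial of degree $d$ with connected Julia set. Suppose that
$f$ has a polynomial-like restriction of degree $k<d$ with connected filled
Julia set $K^*$. Then two distinct periodic external rays of $f$ land at the
same point of $K^*$.
\end{thm}

Two earlier results come close to Theorem \ref{t:main}. In
\cite[Theorem 1.12]{bot22}, a periodic cut is found for the polynomials
$\lambda z+bz^2+z^3$, $|\lambda|\le 1$, that lie outside the topological hull
of the $\lambda$-slice of the closed principal hyperbolic component. That proof
combines a Pommerenke--Levin--Yoccoz inequality with the structure of parameter
wakes, and it leaves out possible queer components. Levin \cite{lev20},
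building on the disconnected case \cite{lp96,bclos,pz19}, describes in any
degree the rays that accumulate in $K^*$, and shows that components of
$K(f)\sm K^*$ meet $K^*$ at (pre)periodic points. He uses prime ends and makes
an additional assumption, called (p2): these rays must meet the boundary of
some polynomial-like domain only at potentials bounded away from zero.

Our main step, Lemma \ref{l:tails}, proves a bound of this kind for a
suitably chosen set of rays. Its mechanism is to pull back a piece of a ray and
then prolong it by one short fundamental arc. We borrow this device from the
proof by Benini and Lyubich \cite{bl14} of Douady's landing theorem, where it
is applied near a repelling cycle. Sets of arguments attached to $K^*$, their
holes, and the corresponding sectors already appear in the works cited above.

Throughout the paper, $f$ and $f^*=f|_{U^*}:U^*\to V^*$ are as in Theorem
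\ref{t:main}. We take $f$ to be monic and write $K$ for its filled Julia set.

\section{Preliminaries: polynomial-like maps and external rays}\label{s:prelim}

\subsection{Polynomial-like maps}\label{ss:pl}

Put $U_n=(f^*)^{-n}(V^*)$. The following facts are standard \cite{dh85}. The
compact sets $\ol{U_n}$ decrease to $K^*$, and $\bd(K^*)\subset J(f)$. Being
connected, $K^*$ is a non-degenerate full continuum that contains all critical
points of $f^*$. Hence $f^n:U_n\sm K^*\to V^*\sm K^*$ is an unbranched
covering of annuli.

Since $f^*$ is proper, $f$ sends $\bd(U^*)$ into $\bd(V^*)$. Therefore, for
every connected set $C\subset\C$,
\begin{equation}\label{e:comp}
\text{if $C$ meets $\ol{U^*}$ and $f(C)\subset V^*$, then $C\subset U^*$.}
\end{equation}

\subsection{External rays}

Let $\Phi:\C\sm\cdisk\to\C\sm K$ be the B\"ottcher isomorphism. For
$\al\in\R/\Z$ and $s>0$, let $R_\al(s)=\Phi(e^{s+2\pi i\al})$ be the point of
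\emph{potential} $s$ on the external ray $R_\al$. Extended by zero to $K$, the
potential is continuous on $\C$. Writing $\si(\al)=d\al$, we have
$$
f(R_\al(s))=R_{\si(\al)}(ds).
$$

\begin{thm}[{\cite[Theorem 18.10]{mil06}}]\label{t:land}
If $\al$ is rational, then $R_\al$ lands. The landing point is periodic if and
only if $\al$ is $\si$-periodic.
\end{thm}

We also use a familiar consequence of Montel's theorem.

\begin{lem}[{see \cite[Theorem 3.4]{mil06}}]\label{l:short}
Let $E\subset\C$ be a non-degenerate full continuum. Suppose that arcs
$\ga_n\subset\C\sm E$ have bounded lengths in the hyperbolic metric of
$\C\sm E$, and that their Euclidean distances to $E$ tend to $0$. Then their
Euclidean diameters tend to $0$.
\end{lem}

\section{Arguments of rays to $K^*$}

Every arc $R_\al([s,ds])$ has hyperbolic length $\log d$ in $\C\sm K$. By
Lemma \ref{l:short}, the diameters of these arcs tend to $0$ as $s\to0$,
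uniformly in $\al$. Also, the domain $U^*$ meets $J(f)$, so it contains points
of every sufficiently small positive potential. We can thus fix $t>0$ such that
the compact set
$$
Y=\{\al\in\R/\Z\mid R_\al(t)\in\ol{U^*}\}
$$
is nonempty, and the diameter of every arc $R_\al([t,dt])$ is less than the
distance from $\ol{U^*}$ to $\C\sm V^*$. Then
\begin{equation}\label{e:key}
R_\be([t,dt])\subset V^*\quad\text{for all }\be\in Y.
\end{equation}
Let $X$ be the compact set of all angles whose entire $\si$-orbits lie in $Y$.
Thus $\al\in X$ if and only if $\al\in Y$ and $\si(\al)\in X$.

\begin{lem}\label{l:X}
The set $X$ lies in the interior of $Y$, has at least two points, and is not
the whole circle.
\end{lem}

\begin{proof}
Let $\be\in Y$. By \eqref{e:key}, the point $R_\be(dt)$ is in $V^*$. Its
$f$-preimages are the $d$ distinct points $R_\al(t)$ with $\si(\al)=\be$.
Exactly $k$ of them are in $U^*$, and none is in $\bd(U^*)$. So exactly $k$ of
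the $\si$-preimages of $\be$ belong to $Y$, and these are interior points of
$Y$. In particular, $X$ lies in the interior of $Y$.

Taking preimages repeatedly, we find arbitrarily long pieces of orbits in $Y$.
By compactness, $X$ is nonempty. Each point of $X$ has exactly $k$ of its $d$
preimages in $X$, and $2\le k<d$. The remaining claims follow.
\end{proof}

Let $Z$ be the union of the tails $R_\al((0,t])$ over all $\al\in X$.

\begin{lem}\label{l:tails}
We have $Z\subset U^*$ and $(f^*)^{-1}(Z)\subset Z$. Rays with arguments in $X$
accumulate only in $K^*$.
\end{lem}

\begin{proof}
We show by induction on $n$ that $R_\al([t/d^n,t])\subset\ol{U^*}$ for all
$\al\in X$. For $n=0$ this says that $X\subset Y$. Assume it for $n$, and let
$\al\in X$. The arc $R_\al([t/d^{n+1},t])$ meets $\ol{U^*}$ at $R_\al(t)$. Its
image $R_{\si(\al)}([t/d^n,dt])$ lies in $V^*$ by the induction hypothesis and
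\eqref{e:key}. By \eqref{e:comp}, the arc lies in $U^*$. This completes the
induction and shows that $Z\subset U^*$.

If $\al\in X$ and $s\le t/d^n$, then $R_\al(s)$ and its first $n$ images lie in
$Z\subset U^*$, so $R_\al(s)\in U_n$. Hence $R_\al$ accumulates only in $K^*$.

Finally, suppose that $x\in U^*$ and $f(x)=R_\be(s)$ with $\be\in X$ and
$s\le t$. Then $x=R_\al(s/d)$ for some $\al$ with $\si(\al)=\be$. The tail
$R_\al((0,t])$ contains $x$ and maps onto $R_\be((0,dt])\subset V^*$. By
\eqref{e:comp}, this tail lies in $U^*$. Thus $\al\in Y$, whence $\al\in X$ and
$x\in Z$.
\end{proof}

A \emph{hole} is a component $(a,b)$ of the complement of $X$ in the circle,
positively oriented from $a$ to $b$. By Lemma \ref{l:X}, holes exist, and each
of them has two distinct endpoints.

\begin{lem}\label{l:rat}
The endpoints of every hole are rational. Some hole has a periodic endpoint.
\end{lem}

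\begin{proof}
Let $(a,b)$ be a hole. By Lemma \ref{l:X}, there is $\eps>0$, less than the
length of $(a,b)$, such that the $\eps$-neighborhood of $X$ lies in $Y$. The set
$$
A=\{\al\in X\mid (\al,\al+\eps)\cap X=\varnothing\}
$$
is finite and contains $a$. If $\al\in A$, then $(\al,\al+\eps)\subset Y\sm X$,
so the $\si$-image of this arc misses $X$. Since the image contains
$(\si(\al),\si(\al)+\eps)$, we get $\si(A)\subset A$. Hence $a$ has a finite
orbit and is rational. The same argument with the orientation reversed applies
to $b$. A periodic point of $A$ is a periodic endpoint of a hole.
\end{proof}

\section{Sectors}

Fix a hole $(a,b)$. By Lemma \ref{l:tails}, the rays $R_a$ and $R_b$ are
disjoint simple curves joining the two ends of the annulus $\C\sm K^*$. They
therefore cut it into two \emph{sectors}. As one sees near infinity, one sector
$S$ contains the rays with arguments in $(a,b)$, and the other contains those
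with arguments in $(b,a)$. In particular, $S$ is disjoint from $Z$.

Any Jordan curve surrounding $K^*$ \emph{crosses} $S$: it contains an open arc
that lies in $S$ and has one endpoint on $R_a$ and the other on $R_b$. Indeed,
by the Schoenflies theorem we may picture $\C\sm K^*$ as $\C\sm\{0\}$, the two
rays as the real half-axes, and $S$ as the upper half-plane.

\begin{lem}\label{l:coland}
The rays $R_a$ and $R_b$ land at the same point of $K^*$.
\end{lem}

\begin{proof}
Both rays land by Lemma \ref{l:rat} and Theorem \ref{t:land}. The landing
points are in $K^*$ by Lemma \ref{l:tails}.

Choose a point $w\in Z$ and a smooth Jordan curve $\Gamma\subset V^*\sm K^*$
that passes through $w$ and surrounds $K^*$. Let $L$ be the hyperbolic length
of $\Gamma$ in $V^*\sm K^*$. By Subsection \ref{ss:pl}, the preimage
$\Gamma_n=(f^*)^{-n}(\Gamma)$ is a Jordan curve in $U_n$ surrounding $K^*$. The
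points of $(f^*)^{-n}(w)$ divide $\Gamma_n$ into lifts of $\Gamma\sm\{w\}$.
Each lift has hyperbolic length $L$ in $U_n\sm K^*$, hence at most $L$ in
$\C\sm K^*$ by the Schwarz lemma.

Let $\ga_n$ be an open arc of $\Gamma_n$ crossing $S$. By Lemma \ref{l:tails},
the dividing points belong to $Z$, so none of them is in $S$. Thus $\ga_n$ is
contained in a single lift. As $\ol{U_n}$ decreases to $K^*$, Lemma
\ref{l:short} shows that the diameter of $\ga_n$ tends to $0$. The endpoints of
$\ga_n$ lie on $R_a$ and $R_b$ and their potentials tend to $0$, so they
converge to the landing points of these rays. Therefore the two landing points
coincide.
\end{proof}

\section{Main theorem}

Both theorems of the Introduction now follow.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:rat}, there is a hole $(a,b)$ whose endpoints are rational, at
least one of them being periodic. By Lemma \ref{l:coland}, the distinct rays
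$R_a$ and $R_b$ land at the same point of $K^*$. By Theorem \ref{t:land}, this
point is periodic, and hence so are both rays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:recur}]
By Theorem \ref{t:main} with $d=3$ and $k=2$, a cubic polynomial with a
connected quadratic-like filled Julia set has a rational cut, whether or not
its other critical point is recurrent. So no polynomial satisfies the
hypotheses of Theorem \ref{t:recur}, and in particular that theorem holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl14} A.~M.~Benini, M.~Lyubich, \emph{Repelling periodic points and
landing of rays for post-singularly bounded exponential maps}, Ann. Inst.
Fourier \textbf{64} (2014), 1493--1520.

\bibitem{bclos} A.~Blokh, D.~Childers, G.~Levin, L.~Oversteegen, D.~Schleicher,
\emph{An extended Fatou--Shishikura inequality and wandering branch continua
for polynomials}, Adv. Math. \textbf{288} (2016), 1121--1174.

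\bibitem{bot21} A.~Blokh, L.~Oversteegen, V.~Timorin, \emph{Immediate
renormalization of complex polynomials}, arXiv:2102.10325 (2021).

\bibitem{bot22} A.~Blokh, L.~Oversteegen, V.~Timorin, \emph{Upper bounds for
the moduli of polynomial-like maps}, arXiv:2202.01282 (2022).

\bibitem{bot23} A.~Blokh, L.~Oversteegen, V.~Timorin, \emph{Immediate
renormalization of cubic complex polynomials with empty rational lamination},
Mosc. Math. J. \textbf{23} (2023), 441--461.

\bibitem{dh85} A.~Douady, J.~H.~Hubbard, \emph{On the dynamics of
polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985),
287--343.

\bibitem{lev20} G.~Levin, \emph{Rays to renormalizations}, arXiv:2010.15386
(2020).

\bibitem{lp96} G.~Levin, F.~Przytycki, \emph{External rays to periodic points},
Israel J. Math. \textbf{94} (1996), 29--57.

\bibitem{mil06} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed.,
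Ann. of Math. Studies \textbf{160}, Princeton University Press, 2006.

\bibitem{pz19} C.~L.~Petersen, S.~Zakeri, \emph{On the correspondence of
external rays under renormalization}, arXiv:1903.00800 (2019).

\end{thebibliography}

\end{document}
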